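# Union-closed families: the constant 0.385 and the kth most frequent element

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a union-closed family of $m\ge2$ sets, the $k$th most frequent element lies in at least $0.385\,\bigl(1-\frac{k-1}{\log_2 m}\bigr)m$ sets. For $k=1$ this raises the best known constant in Frankl's conjecture from $0.38288\ldots$ to $0.385$. For $k\geq 2$ it improves both the constant and the size threshold of Das and Wu, and its dependence on $(k-1)/\log_2 m$ is optimal up to a constant factor. The proof needs no computer verification: its only numerical steps evaluate elementary functions at a few explicit points.

## 1. Introduction

A family $\mathcal F\subseteq 2^{[n]}$ is *union-closed* if $A\cup B\in\mathcal F$ whenever $A,B\in\mathcal F$. Write $m=|\mathcal F|$. The *frequency* of an element is the proportion of members of $\mathcal F$ that contain it. Let $f_k(\mathcal F)$ be the $k$th largest frequency, where unused elements are added to the ground set if necessary. Put
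$$\varphi=\frac{1+\sqrt5}2,\qquad \psi=\frac{3-\sqrt5}{2}=0.381966\ldots$$

### Previous results

Frankl's conjecture states that $f_1\ge1/2$ when $m\ge2$. Gilmer [7] proved $f_1\ge0.01$ by an entropy argument. Alweiss–Huang–Sellke [1], Chase–Lovett [4], Pebody [11] and Sawin [12] improved this to $\psi$. Sawin also showed that dependent samples give more, and Yu [13] and Cambie [3] evaluated the resulting bound as $0.38234\ldots$. Liu [9] improved it further using conditionally i.i.d. samples.

The best bounds to date are $0.38288525$, by Jiang [8], and $0.3828852549\ldots$, by Costa and Sadhu [5]. Both proofs are computer-assisted. Both papers also show that the inequalities they use cannot give $0.38288526$.

For $k\ge2$, Das and Wu [6] proved the following for families in which at least $k$ elements appear.

- **(a)** $f_k\ge 1/(2^{k-1}+1)$, as conjectured by Nagel [10]. Equality requires $m=2^{k-1}+1$.
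- **(b)** $f_k\ge(1-2^{k-1}/m)/\log_2m$. This is a step in their proof, adapted from an argument of Knill.
- **(c)** For $0<\alpha<\psi$, we have $f_k\ge\alpha$ once $m>2^{c_\alpha(k-1)}$. Their explicit constant $c_\alpha$ always exceeds $2$. In particular, $f_k\ge\psi-o(1)$ as $m\to\infty$.

They asked whether the constant $\psi$ in (c) can be improved.

### New results

**Theorem 1.** *For every union-closed family $\mathcal F$ of $m\ge2$ sets and every $k\ge1$,*
$$f_k(\mathcal F)\ \ge\ 0.385\left(1-\frac{k-1}{\log_2m}\right).$$
*In particular, some element lies in at least $0.385\,m$ sets.*

Thus $f_k\ge0.385-o(1)$ whenever $k=o(\log m)$, which answers the question of Das and Wu. Theorem 1 is stronger than both (a) and (b) when $k\ge3$ and $m\ge2^{k+2}$, and when $k=2$ and $m\ge2^8$. For example, at $m=4^{k-1}$ it gives $f_k\ge0.1925$, where the earlier bounds give only order $1/k$.

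The constant comes from an inequality for arbitrary distributions.

**Theorem 2.** *Let $A$ be a random subset of $[n]$ with $\mathbb P(i\in A)\le\alpha\le0.385$ for all $i$. Then there is a coupling $(A,A^*)$ of two copies of $A$ such that*
$$H(A\cup A^*)\ge\bigl(1.0001+1.37\,(0.385-\alpha)\bigr)H(A).$$

We also determine the order of the best exponent in (c) for small $\alpha$. Let $c^*(\alpha)$ be the infimum of all $c>0$ such that, for every $k\ge2$, every union-closed family with $m\ge2^{c(k-1)}$ has $f_k\ge\alpha$.

**Theorem 3.** *For $0<\alpha<0.385$ we have $c^*(\alpha)\le 0.385/(0.385-\alpha)$. For all sufficiently small $\alpha>0$ we have $c^*(\alpha)\ge1+\alpha/4$. Hence $c^*(\alpha)=1+\Theta(\alpha)$ as $\alpha\to0$.*

We do not reach the constant $1/2$ conjectured by Frankl and, asymptotically, by Das and Wu.

### Method

Let $A,B$ be independent copies and let $C=A\cup B$. Obtain $A'$ from $A$ by resampling the coordinates that lie in $B$, and let $D=A\cup A'$. We show that if $H(C)$ is not larger than $H(A)$, then $H(D\mid B)$ is almost as large as $H(A)$. On the other hand, $D$ carries substantial information about $B$, because resampled coordinates are more likely to lie in $D$. The identity $H(D)=H(D\mid B)+I(D;B)$ then gives the gain.

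This coupling and the use of $I(D;B)$ are the main new ingredients. The chain-rule framework is Gilmer's. Combining an independent coupling with a dependent one is Sawin's idea, and exploiting the positive correlation of conditionally i.i.d. pairs is Liu's. Projecting away the $k-1$ most frequent elements follows Das and Wu.

## 2. Scalar inequalities

Entropies are in nats. For $x\in[0,1]$ let
$$h(x)=-x\ln x-(1-x)\ln(1-x),\qquad v(x)=x(1-x).$$
Both $v$ and $h-2v$ are concave, since $h''\le-4$. We also have the standard bound
$$h(x)\ge(4\ln2)\,v(x),\tag{1}$$
because $\ln2-h(\frac{1+t}2)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}\le t^2\ln2$ for $|t|\le 1$.

We use two known results.

**Chase–Lovett inequality** ([4], based on a one-variable inequality proved in [1, 2]). For $x,y\in[0,1]$,
$$h(xy)\ge\frac\varphi2\bigl(xh(y)+yh(x)\bigr).\tag{2}$$

**Sawin's inequality** ([12]). If $Y,Y'$ are i.i.d. random subsets of $[n]$, $0<\alpha<\psi$, and $\mathbb P(i\in Y)\le\alpha$ for all $i$, then
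$$H(Y\cup Y')\ge\frac{h((1-\alpha)^2)}{h(1-\alpha)}\,H(Y).\tag{3}$$

In Sections 2 and 3 we fix
$$a=\frac{18}{11},\qquad c=\frac5{32},\qquad w=\frac29 .$$
Note that $(1+w)a=2$.

**Lemma 4.** *For $x\in[0,1]$, we have $h(x^2)+c\,v(x)^2\ge a\,x\,h(x)$.*

*Proof.* The endpoints are trivial. For $0<x<1$, the difference of the two sides divided by $x^2(1-x)$ is
$$F(x)=(2-a)\frac{-\ln x}{1-x}+\frac{ax\ln(1-x)-(1+x)\ln(1-x^2)}{x^2}+c(1-x).$$
Expanding the logarithms gives
$$F(x)=(2-a)\sum_{j\ge0}\frac{(1-x)^j}{j+1}+\sum_{j\ge2}\left(\frac1{\lfloor j/2\rfloor}-\frac a{j-1}\right)x^{j-2}+c(1-x).$$
Since $a<5/3$, the coefficients in the second sum are positive for $j\ge5$. Therefore, on $(0,1)$,
$$F''(x)\ge\frac23(2-a)+2\left(\frac12-\frac a3\right)=\frac5{33}.$$

We evaluate the closed form at $x=0.7$, using $\ln0.7\approx-0.35667494$, $\ln0.3\approx-1.20397280$ and $\ln0.51\approx-0.67334455$. With each term correct to within $10^{-6}$,
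$$F(0.7)\approx0.432333-0.478389+0.046875,$$
$$F'(0.7)\approx-0.290491+0.451910-0.156250.$$
So $F(0.7)>0.0008$ and $|F'(0.7)|<0.006$. By Taylor's theorem,
$$F(x)\ge F(0.7)-\frac{33}{10}F'(0.7)^2>0.0008-0.00012>0.\qquad\square$$

**Lemma 5.** *Let $X,X',X''$ be identically distributed random variables in $[0,1]$. Suppose that $X''$ is independent of $X$, and that $X,X'$ are conditionally i.i.d. given some random variable $Z$. Put*
$$Q=a\,\mathbb EX\;\mathbb Eh(X)-c\,(\mathbb Ev(X))^2 .$$
*Then*
$$\mathbb Eh(XX'')\ge Q\qquad\text{and}\qquad \mathbb Eh(XX'')+w\,\mathbb Eh(XX')\ge(1+w)Q.$$

*Proof.* Let $g_j(x)=x(1-x^j)$, so that $g_1=v$. We have
$$h(x)=-x\ln x+\sum_{j\ge1}\frac{g_j(x)}{j(j+1)},\qquad xg_j(y)+yg_j(x)-g_j(xy)=g_j(x)g_j(y).$$
Consequently, the kernel
$$K_t(x,y):=xh(y)+yh(x)-h(xy)-t\,v(x)v(y)$$
has the expansion
$$K_t(x,y)=\left(\frac12-t\right)g_1(x)g_1(y)+\sum_{j\ge2}\frac{g_j(x)g_j(y)}{j(j+1)}.\tag{4}$$
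For $t\le1/2$, all its coefficients are nonnegative.

Lemma 4 says that $K_c(x,x)\le(2-a)xh(x)$. By Cauchy–Schwarz in (4), followed by AM–GM,
$$K_c(x,y)\le(2-a)\sqrt{xh(x)\,yh(y)}\le\frac{2-a}2\bigl(xh(y)+yh(x)\bigr).$$
It follows that
$$h(xy)+c\,v(x)v(y)\ge\frac a2\bigl(xh(y)+yh(x)\bigr).$$
Substituting $(X,X'')$ and taking expectations proves the first claim.

Multiplying the last display by $1+w=2/a$ gives $w\,h(xy)\ge K_t(x,y)$ with $t=(1+w)c<1/2$. For each $j$,
$$\mathbb E[g_j(X)g_j(X')]=\mathbb E\bigl[\mathbb E[g_j(X)\mid Z]^2\bigr]\ge(\mathbb Eg_j(X))^2.$$
Hence, by (4),
$$w\,\mathbb Eh(XX')\ge\mathbb EK_t(X,X')\ge\mathbb EK_t(X,X'')=(1+w)Q-\mathbb Eh(XX'').\qquad\square$$

## 3. Proof of Theorem 2

We identify sets with their indicator vectors and write $A_S$ for the restriction of $A$ to $S$. Put
$$H_0=H(A),\quad p_i=\mathbb P(A_i=1),\quad\beta=1-\alpha,\quad\varepsilon=0.385-\alpha,\quad\nu=v(0.385)=0.236775.$$

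**The two couplings.** Let $B$ be an independent copy of $A$. Given $B=b$ and $A$, sample $A'$ afresh from the law of $A$ conditioned on the observed value of $A_{b^c}$, where $b^c=[n]\setminus b$. Thus, given $B=b$, the sets $A$ and $A'$ agree outside $b$, each has the original law of $A$, and they are conditionally i.i.d. given $A_{b^c}$. Let
$$C=A\cup B,\qquad D=A\cup A'.$$
We show that $A^*=B$ or $A^*=A'$ satisfies the theorem.

**Notation.** For $S\subseteq[n]\setminus\{i\}$, define
$$X_i(S)=\mathbb P(A_i=0\mid A_S),\qquad\eta_i(S)=\mathbb Eh(X_i(S)),\qquad V_i(S)=\mathbb Ev(X_i(S)).$$
Then $\eta_i(S)=H(A_i\mid A_S)$ and $\mathbb EX_i(S)=1-p_i\ge\beta$. Jensen's inequality, applied to $v$ and $h-2v$, gives
$$V_i(S)\le\nu,\qquad 0\le V_i(S)-V_i(S')\le\tfrac12\bigl(\eta_i(S)-\eta_i(S')\bigr)\quad\text{for }S\subseteq S'.\tag{5}$$
Write $\eta_i=\eta_i([i-1])$ and $V_i=V_i([i-1])$.

For $b\subseteq[n]$, the *$b$-order* lists first the elements of $b^c$ and then those of $b$, each in increasing order. The set of predecessors of $i$ in this order is
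$$S_i^b=\begin{cases}[i-1]\setminus b,&i\notin b,\\ [i-1]\cup b^c,&i\in b.\end{cases}$$
Write $\eta_i^b=\eta_i(S_i^b)$ and $V_i^b=V_i(S_i^b)$. If $i\notin b$, then $\eta_i^b\ge\eta_i$ and $V_i^b\ge V_i$. If $i\in b$, both inequalities are reversed.

By the chain rule, $\sum_i\eta_i^b=\sum_i\eta_i=H_0$ for every $b$. We may therefore define
$$s:=\mathbb E\sum_{i\notin B}(\eta_i^B-\eta_i)=\mathbb E\sum_{i\in B}(\eta_i-\eta_i^B)\ge0.\tag{6}$$
This is the slack in the usual chain-rule proof of Shearer's inequality for the random set $B^c$.

### Step 1. The slack increases $H(C)$

We claim that
$$H(C)\ge\varphi\beta H_0+\frac\varphi2\,s.\tag{7}$$

The pair $(B_{[i-1]},A_{[i-1]\setminus B})$ determines $C_{[i-1]}$. Given this pair, the bits $A_i$ and $B_i$ are independent. They vanish with probabilities $x=X_i([i-1]\setminus B)$ and $y=\mathbb P(B_i=0\mid B_{[i-1]})$, respectively. By (2),
$$H(C_i\mid C_{[i-1]})\ge\mathbb Eh(xy)\ge\frac\varphi2\bigl(\mathbb E[xh(y)]+\mathbb E[yh(x)]\bigr).$$
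Averaging first over $A$, we find
$$\mathbb E[xh(y)]=(1-p_i)\eta_i,\qquad \mathbb E[yh(x)]=\mathbb E\bigl[y\,\eta_i([i-1]\setminus B)\bigr]=\mathbb E\bigl[(1-B_i)\eta_i^B\bigr].$$
Summing over $i$ and using (6) gives $H(C)\ge\frac\varphi2\bigl(2\sum_i(1-p_i)\eta_i+s\bigr)$, which implies (7).

### Step 2. A joint bound for $H(C)$ and $H(D\mid B)$

Condition on $B=b$, and let $A''$ be a fresh independent copy of $A$. Let $X_i=X_i(S_i^b)$, which is a function of $A$. Let $X_i'$ and $X_i''$ be the same function evaluated at $A'$ and $A''$. This triple satisfies the hypotheses of Lemma 5 with $Z=A_{b^c}$.

Apply the chain rule in the $b$-order. At each coordinate, condition on the earlier coordinates of both sets rather than just those of their union. This gives
$$H(C)=H(A\cup A'')\ge\sum_i\mathbb Eh(X_iX_i'').$$
Since $D$ agrees with $A$ on $b^c$, it also gives
$$H(D\mid B=b)\ge\sum_{i\notin b}\eta_i^b+\sum_{i\in b}\mathbb Eh(X_iX_i').$$
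Use the first inequality of Lemma 5 for $i\notin b$ and the second for $i\in b$. As $\sum_i\eta_i^b=H_0$, we obtain
$$H(C)+wH(D\mid B=b)-(1+w)H_0\ge\sum_i(1+wb_i)\Bigl[(a\beta-1)\eta_i^b-c\,(V_i^b)^2\Bigr].$$

We now average over $b$. Write $a\beta-1=\theta+a\varepsilon$, where $\theta=7/1100$, and put $r_i=1+wp_i$. By (6),
$$\mathbb E\sum_i(1+wB_i)\eta_i^B=\sum_ir_i\eta_i-ws,$$
and the left side is also at least $H_0$. By (5), we have $(V_i^b)^2\le V_i^2$ for $i\in b$, and $(V_i^b)^2\le V_i^2+\nu(\eta_i^b-\eta_i)$ for $i\notin b$. Therefore
$$H(C)+wH(D\mid B)-(1+w)H_0\ge a\varepsilon H_0+\sum_ir_i\bigl(\theta\eta_i-cV_i^2\bigr)-(\theta w+c\nu)s.\tag{8}$$

### Step 3. The information that $D$ carries about $B$

We claim that
$$I(D;B)\ge2\sum_iV_i^3-2\nu s.\tag{9}$$

By the chain rule, $I(D;B)\ge\sum_iI(D_i;B_i\mid B_{[i-1]})$. From the definition of $A'$,
$$\mathbb P(D_i=0\mid B=b)=\begin{cases}1-p_i,&i\notin b,\\ \mathbb E[X_i(b^c)^2]=1-p_i-V_i(b^c),&i\in b.\end{cases}$$
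For $i\in b$, (5) gives $V_i(b^c)\ge V_i^b\ge V_i-\frac12(\eta_i-\eta_i^b)$.

Fix a value $u$ of $B_{[i-1]}$, and put
$$y=\mathbb P(B_i=0\mid B_{[i-1]}=u),\qquad\Delta=\mathbb E[\eta_i-\eta_i^B\mid B_{[i-1]}=u,\ B_i=1]\ge0,$$
with $\Delta=0$ if $y=1$.

Suppose that $0<y<1$. Let $z_j=\mathbb P(D_i=0\mid B_{[i-1]}=u,\,B_i=j)$ and $\delta=z_0-z_1$. The formulas above show that $\delta\ge V_i-\Delta/2$. Hence
$$\delta^2\ge2V_i\delta-V_i^2\ge V_i^2-\nu\Delta.$$
By concavity of $h-2v$,
$$\begin{aligned}I(D_i;B_i\mid B_{[i-1]}=u)&=h\bigl(yz_0+(1-y)z_1\bigr)-yh(z_0)-(1-y)h(z_1)\\&\ge2y(1-y)\delta^2\\&\ge2v(y)V_i^2-2\nu(1-y)\Delta.\end{aligned}$$
The final bound holds trivially when $y\in\{0,1\}$.

Since $B$ has the same law as $A$, the average of $v(y)$ over $u$ is $V_i$. The average of $(1-y)\Delta$ is $\mathbb E[B_i(\eta_i-\eta_i^B)]$. Summing over $i$ and using (6) proves (9).

### Step 4. Combining the estimates

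Add $w$ times (9) to (8). Since $H(D)=H(D\mid B)+I(D;B)$ and
$$\theta w+(c+2w)\nu=0.14364\ldots<0.144,$$
we get
$$H(C)+wH(D)-(1+w)H_0\ge a\varepsilon H_0+\sum_i\bigl(r_i\theta\eta_i-r_icV_i^2+2wV_i^3\bigr)-0.144\,s.$$

Completing the square and then using (1), we have
$$r_icV_i^2-2wV_i^3\le\frac{r_i^2c^2}{8w}V_i\le\frac{r_i^2c^2}{32w\ln2}\,\eta_i\le0.004954\,r_i^2\eta_i.$$
Here $1\le r_i\le1.086$. The concave function $r\mapsto r\theta-0.004954r^2$ takes the values $0.001409\ldots$ and $0.001068\ldots$ at the ends of this interval, so it exceeds $0.00106$ throughout. Thus
$$H(C)+wH(D)-(1+w)H_0\ge(0.00106+a\varepsilon)H_0-0.144\,s.\tag{10}$$

Since $0.615\varphi>0.99509$, inequality (7) gives
$$H(C)-H_0\ge(\varphi\varepsilon-0.00491)H_0+0.8\,s.$$
Adding $0.18$ times this to (10) eliminates $s$:
$$1.18\,\bigl(H(C)-H_0\bigr)+w\bigl(H(D)-H_0\bigr)\ge(0.00017+1.927\,\varepsilon)H_0.$$
As $1.18+w<1.403$, we conclude that
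$$\max\{H(C),H(D)\}\ge(1.0001+1.37\,\varepsilon)H_0.\qquad\square$$

This already proves the case $k=1$ of Theorem 1. Indeed, let $A$ be uniform on $\mathcal F$. Every coupling has $A\cup A^*\in\mathcal F$, so $H(A\cup A^*)\le\ln m=H(A)$. Since $\ln m>0$, Theorem 2 forces $f_1>0.385$.

## 4. Proof of Theorem 1

Let $U$ consist of the $k-1$ most frequent elements, with ties broken arbitrarily. Let $A$ be uniform on $\mathcal F$, and put
$$Y=A\setminus U,\qquad\alpha=f_k(\mathcal F),\qquad\beta=1-\alpha,\qquad\tau=1-\frac{k-1}{\log_2m}.$$
Every element lies in $Y$ with probability at most $\alpha$. We must show that $0.385\,\tau\le\alpha$. This is clear if $\alpha\ge0.385$. If $\alpha=0$, then $m\le2^{k-1}$ and $\tau\le0$. So assume $0<\alpha<0.385$.

**Lemma 6.** *Every coupling $(Y,Y')$ of two copies of $Y$ satisfies*
$$\tau\ln m\le2H(Y)-H(Y\cup Y').$$

*Proof.* We extend $(Y,Y')$ to a pair $(A,A')$ by generating the coordinates in $U$ one at a time, in the manner of Sawin's sequential coupling [12].

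At coordinate $j$, let $q_j$ be the probability that a uniform member of $\mathcal F$ contains $j$, given that it agrees with the part of $A$ generated so far, including $Y$. Define $q_j'$ in the same way from $A'$. Draw a fresh uniform $\xi_j\in[0,1]$. Put $j$ in $A$ if $\xi_j<q_j$, and in $A'$ if $\xi_j<q_j'$. Then both $A$ and $A'$ are uniform on $\mathcal F$.

Given the joint past, the $j$th bit of $A\cup A'$ has entropy
$$h(\max\{q_j,q_j'\})\ge h(q_j)+h(q_j')-\ln2.$$
Also,
$$\sum_{j\in U}\mathbb Eh(q_j)=\sum_{j\in U}\mathbb Eh(q'_j)=H(A\mid Y)=\ln m-H(Y).$$
Since $A\cup A'\in\mathcal F$, the chain rule gives
$$\ln m\ge H(A\cup A')\ge H(Y\cup Y')+2\bigl(\ln m-H(Y)\bigr)-(k-1)\ln2.$$
Rearranging proves the lemma. $\square$

Any union of copies of $Y$ lies in $\{F\setminus U:F\in\mathcal F\}$, so it has entropy at most $\ln m$. Suppose that some union of two copies has entropy at least $\lambda H(Y)$, where $\lambda\le2$. Suppose also that some union of any number of copies has entropy at least $\Lambda H(Y)$, where $\Lambda>0$. Then $H(Y)\le(\ln m)/\Lambda$, and Lemma 6 gives
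$$\tau\le\frac{2-\lambda}\Lambda.\tag{11}$$

**Case 1: $0.35\le\alpha<0.385$.** Put $\varepsilon=0.385-\alpha\le0.035$. By Theorem 2, we may take $\lambda=\Lambda=1+1.37\varepsilon$. Then
$$\tau\le1-\frac{2.74\,\varepsilon}{1+1.37\varepsilon}\le1-2.6\,\varepsilon\le1-\frac\varepsilon{0.385}=\frac\alpha{0.385}.$$

In the remaining cases we take $\lambda=h(\beta^2)/h(\beta)$, as (3) allows. Define
$$G(\alpha)=\frac{2h(\beta)-h(\beta^2)}\alpha=(1+\beta)\ln(1+\beta)-2\beta\ln\beta-\alpha\ln\alpha.$$
This is positive, so $\lambda<2$. By (11), it suffices to find an admissible $\Lambda$ with
$$\Lambda\,h(\beta)\ge0.385\,G(\alpha).\tag{12}$$
We have $G'(\alpha)=\ln\frac{\beta^2}{1-\beta^2}$. So $G$ increases up to $\alpha=1-1/\sqrt2$, where it equals $2\ln(1+\sqrt2)$, and then decreases. Direct evaluation gives
$$0.385\max G<0.679,\qquad0.385\,G(0.24)<0.6756,\qquad0.385\,G(0.18)<0.664.$$

**Case 2: $0.24\le\alpha\le0.35$.** Take $\Lambda=\lambda$. Since $0.4225\le\beta^2\le0.5776$,
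$$\Lambda h(\beta)=h(\beta^2)\ge h(0.5776)>0.681,$$
and (12) holds.

**Case 3: $0.18\le\alpha\le0.24$.** Let $Y,Y',Y''$ be independent copies and let $Z=Y'\cup Y''$. Each element is absent from $Y$ with probability at least $\beta$, and from $Z$ with probability at least $\beta^2$. Apply the chain rule, conditioning on the earlier coordinates of both $Y$ and $Z$, and use (2). This gives
$$H(Y\cup Z)\ge\frac\varphi2\bigl(\beta^2H(Y)+\beta H(Z)\bigr).$$
Since $H(Z)\ge\lambda H(Y)$, we may take
$$\Lambda h(\beta)=\frac\varphi2\bigl(\beta^2h(\beta)+\beta h(\beta^2)\bigr).$$
This function of $\beta$ is concave on $[0.76,0.82]$, because there
$$\bigl(\beta^2h(\beta)\bigr)''=2h(\beta)+4\beta h'(\beta)-\frac\beta{1-\beta}<0,$$
$$\bigl(\beta h(\beta^2)\bigr)''=6\beta h'(\beta^2)+4\beta^3h''(\beta^2)<0.$$
Its values at $0.76$ and $0.82$ are $0.67626$ and $0.67600$, to five decimal places. Both exceed $0.6756$, so (12) holds.

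**Case 4: $0<\alpha\le0.18$.** Let $j\ge1$ be least such that $\beta^{2^j}\le1-\psi$. Apply (3) successively to the unions of $1,2,\dots,2^{j-1}$ independent copies of $Y$. The factors telescope, so the union of $2^j$ independent copies allows
$$\Lambda h(\beta)=h(\beta^{2^j}).$$
By minimality of $j$, we have $\beta^{2^j}>(1-\psi)^2=\psi$. Hence $\Lambda h(\beta)\ge h(\psi)>0.665$, and (12) holds.

This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 3

The upper bound is a rearrangement of Theorem 1. For the lower bound we construct, for each large integer $r$, a family $\mathcal F$ and an index $k$ such that, as $r\to\infty$,
$$f_k(\mathcal F)=(1+o(1))\,2^{-r},\qquad1-\frac{k-1}{\log_2m}=(1+o(1))\frac{2^{-r}}{\ln2}.\tag{13}$$

Choose a prime $q$ with $r/2\le q\le r$. Let $U$ be the disjoint union of the affine plane $\mathbb F_q^2$ and a set $J$ of size $r-q$, and put $d=|U|$. Let $N=\lfloor q^2-2q^{3/2}\rfloor$. Choose distinct lines $\ell_1,\dots,\ell_N$ of the plane, and put $L_i=\ell_i\cup J$, so that $|L_i|=r$. On the ground set $U\sqcup[N]$, define
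$$\mathcal F=\Bigl\{X\sqcup Y:\ Y\subseteq[N],\ \ \bigcup_{i\in Y}L_i\subseteq X\subseteq U\Bigr\}.$$
This family is union-closed. The number of its members with a given $Y$ is $2^{d-u(Y)}$, where $u(Y)=|\bigcup_{i\in Y}L_i|$.

Two distinct lines share at most one point. By Cauchy–Schwarz, any $t$ lines therefore cover at least $tq^2/(q+t-1)$ points. Thus, if $|Y|=j+1$,
$$u(Y)-r\ge\frac{q(q-1)j}{q+j}\ge\begin{cases}j(\sqrt q-1),&j\le q^{3/2},\\ q^2-q^{3/2},&j>q^{3/2}.\end{cases}$$
It follows that, uniformly in $i\in[N]$,
$$\sum_{Y\ni i,\ |Y|\ge2}2^{r-u(Y)}\le\sum_{j\ge1}\bigl(N2^{1-\sqrt q}\bigr)^j+2^{N-q^2+q^{3/2}}=o(1).$$
So each $i\in[N]$ lies in $(1+o(1))2^{d-r}$ members, and
$$m=2^d\bigl(1+(1+o(1))N2^{-r}\bigr).$$

Adding an element of $U$ to a member of $\mathcal F$ gives another member, so every element of $U$ has frequency at least $1/2$. Take $k=d+1$. Since $N/d\to1$ and $N2^{-r}\to0$, we obtain (13).

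Given a small $\alpha>0$, choose $r$ with $\alpha/4<2^{-r}\le\alpha/2$. By (13), the family has $f_k<\alpha$ and $\log_2m\ge(1+\alpha/4)(k-1)$. Hence $c^*(\alpha)\ge1+\alpha/4$. $\square$

Taking the product of $t$ copies of this family on disjoint ground sets, with $k=td+1$, leaves both quantities in (13) unchanged. So the linear dependence on $1-(k-1)/\log_2m$ in Theorem 1 is optimal up to a constant factor, even for arbitrarily large $k$.
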